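\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\sK{\mathsf{K}}
\def\sE{\mathsf{E}}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\nc}{nc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{assertion}[theorem]{Assertion}
\newenvironment{proof}{\smallskip\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{Sharp bounds on the number of ends of symmetric minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

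\begin{abstract}
We prove that a complete, embedded minimal surface in $\R^3$ of finite total curvature and genus $g$ with $n\geq 2$ vertical planes of symmetry has at most $g/(n-1)$ planar ends. If all its middle ends are planar, this gives the bound $g+2$ on the number of ends conjectured by Hoffman and Meeks, and the bound $10g+1$ on its index. In genus one we obtain the conjectured bound with no assumption on the ends: the only examples with two vertical planes of symmetry are the Costa-Hoffman-Meeks tori.
\end{abstract}

\section{Introduction}

Denote by $\cM$ the set of connected, properly embedded minimal surfaces in $\R^3$ with finite topology and at least two ends. Meeks, P\'erez and Ros~\cite{mpr} proved that the number of ends of a surface in $\cM$ is bounded by a function of its genus. Their proof is by contradiction, and it gives no value of this function in any positive genus. The expected value is the following one.

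\begin{conjecture}[Hoffman-Meeks]\label{conj}
If $M\in\cM$ has genus $g$ and $k$ ends, then $k\leq g+2$.
\end{conjecture}

The aim of this paper is to prove this inequality, and a sharper one, in the class of surfaces from which its extremal examples come. We first recall what is known; see also the surveys~\cite{hk,per}.

By Collin~\cite{col}, every $M\in\cM$ has finite total curvature. After a rotation that we will always assume done, its ends $E_1,\ldots,E_k$, listed from bottom to top, are graphs of functions $\lambda_j\log r+O(1)$ over the exterior of a horizontal disk of large radius, with $\lambda_1\leq\dots\leq\lambda_k$. The end $E_j$ is {\it planar} if $\lambda_j=0$, and {\it catenoidal} otherwise. The halfspace theorem gives $\lambda_1<0<\lambda_k$, so only the {\it middle ends} $E_2,\ldots,E_{k-1}$ can be planar. Conjecture~\ref{conj} holds for $g=0$ by L\'opez and Ros~\cite{lr}. Schoen~\cite{sch} proved that $k=2$ only for the catenoid. Costa~\cite{cos} proved that the surfaces with $g=1$, $k=3$ form the one-parameter family of Costa-Hoffman-Meeks tori.

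Suppose that $M$ is invariant under a rotation of order $n\geq2$ about a vertical line. This rotation fixes every end, and the Riemann-Hurwitz formula gives the classical estimate
\begin{equation}\label{RH}
k\leq 2+\frac{2g}{n-1}.
\end{equation}
This settles Conjecture~\ref{conj} when $n\geq3$. For $n=2$ it only gives $k\leq 2g+2$, and $n=2$ is the case of the classical examples with $k=g+2$ and $g\geq1$. These are the Costa-Hoffman-Meeks tori, the genus-two surface of Wohlgemuth~\cite{woh}, and the surfaces of odd genus of Weber and Wolf~\cite{ww}, whose embeddedness is left open in that paper. All of them have two orthogonal vertical planes of symmetry. Apart from the deformations of Costa's surface, all their middle ends are planar.

We say that $M$ is {\it $n$-symmetric} if it is invariant under the reflections in two vertical planes that meet at an angle $\pi/n$. Our main theorem gains a factor of two over~(\ref{RH}).

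\begin{theorem}\label{thm1}
Let $M\in\cM$ have genus $g$ and be $n$-symmetric, $n\geq2$. Then $M$ has at most $g/(n-1)$ planar ends. In particular, if all the middle ends of $M$ are planar, then its number $k$ of ends satisfies
\begin{equation}\label{main}
k\leq 2+\frac{g}{n-1}\leq g+2 .
\end{equation}
If moreover $k=2+\frac{g}{n-1}$, then the symmetry planes cut $M$ into $2n$ disks, and the tangent plane of $M$ is horizontal at exactly $k-2$ points, all on the symmetry axis.
\end{theorem}

For every $n$, equality is attained by the three-ended surface of genus $n-1$ of Hoffman and Meeks~\cite{hm}. The four-ended surfaces of genus $2(n-1)$ in~\cite{woh}, and the surfaces in~\cite{ww} with $n=2$ and $g$ planar ends, also have $k=2+g/(n-1)$.

In genus one we can dispense with the assumption on the ends.

\begin{theorem}\label{thm2}
If $M\in\cM$ has genus one and is $n$-symmetric for some $n\geq2$, then $M$ has exactly three ends. Hence, $M$ is one of the Costa-Hoffman-Meeks tori.
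\end{theorem}

Consider the symmetries of a surface $M\in\cM$ with $k\geq3$ that preserve the upward direction. They form a finite group, of index at most two in the full symmetry group. If this group has at least three elements, then either it contains a rotation of order at least three, or $M$ is $2$-symmetric. In the first case~(\ref{RH}) applies, and in the second case the above theorems do.

Ejiri and Micallef~\cite[Theorem~3.2]{em} bounded the stability index of a non-flat, complete, orientable minimal surface of finite total curvature by $\frac1\pi\int|K|+2g-3$. For $M\in\cM$, the Jorge-Meeks formula~\cite{jm} gives $\int_M|K|=4\pi(g+k-1)$. We deduce the next statement.

\begin{corollary}\label{cor}
Let $M\in\cM$ have genus $g$ and $k$ ends. Assume that its middle ends are planar, or that $g=1$. If $M$ has at least two non-trivial symmetries that preserve the upward direction, then $k\leq g+2$ and the index of $M$ is at most $10g+1$.
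\end{corollary}

These results fall short of Conjecture~\ref{conj}. They say nothing about surfaces without symmetry, and so they sharpen the theorem in~\cite{mpr} only within the symmetric class. In genus $g\geq2$ we also have not been able to handle catenoidal middle ends when $n=2$.

The closest earlier work is~\cite{ww}. Weber and Wolf encode a symmetric minimal surface by the flat structures of the forms $G\,dh$ and $G^{-1}dh$ on a fundamental piece, and we borrow this point of view. They also prove a non-existence theorem in support of Conjecture~\ref{conj}. It concerns one prescribed arrangement of the ends and of the points with vertical normal, with an additional rotational symmetry about a horizontal line. Theorem~\ref{thm1} allows any arrangement and any topology of the fundamental piece. The new ingredient is a partial order in which one flat structure dominates the other. Related restrictions on symmetric surfaces, including tori, were obtained by Ros~\cite{ros} from the deformation in~\cite{lr}. The square roots used in Section~\ref{sec4} are the spinors of Kusner and Schmitt~\cite{ks}.

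\section{Preliminaries.}\label{sec2}

Throughout the paper, $M\in\cM$ is an $n$-symmetric surface of genus $g$ with $k$ ends. It is conformally a closed Riemann surface $\ov M$ minus $k$ points, which we identify with the ends. We orient $M$ by its unit normal $N=(N_1,N_2,N_3)$, which extends to $\ov M$. An end is called {\it upward} if $N_3=1$ there, and {\it downward} if $N_3=-1$.

Let $p=x_1+ix_2$ be the horizontal projection, and put
\[
\alpha=\partial p,\qquad \beta=-\ov\partial p,\qquad dh=2\,\partial x_3 .
\]
Then $\alpha$, $\ov\beta$ and $dh$ are meromorphic forms on $\ov M$, and
\begin{equation}\label{weier}
dp=\alpha-\beta,\qquad 4\,\alpha\ov\beta=dh^2 .
\end{equation}
In terms of the stereographic projection $G$ of $N$, we have $\alpha=-\frac12G\,dh$ and $\ov\beta=-\frac12G^{-1}dh$. We will use the following standard facts~\cite{hk}. The forms $\alpha,\beta$ have no common zeros on $M$. At an upward end, $\alpha$ has a double pole without residue and $\beta$ is regular. At a downward end their roles are exchanged. Finally, $dh$ has residue $-\lambda_j$ at $E_j$, and it is regular there if $\lambda_j=0$.

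\subsection{The fundamental piece.}

After a rigid motion, two symmetry planes bound the wedge $\cC\times\R$, where
\[
\cC=\{w\in\C\mid \ell_1(w)\geq0,\ \ell_2(w)\geq0\},\qquad
\ell_1(w)=-{\rm Im}(e^{-i\pi/n}w),\quad \ell_2(w)={\rm Im}\,w .
\]
The vectors $t_1=-e^{i\pi/n}$ and $t_2=1$ are tangent to the sides $\{\ell_1=0\}$ and $\{\ell_2=0\}$ of $\cC$, and leave $\cC$ on their left. We write $L=\ell_1+\ell_2$.

Since $M$ is embedded and not flat, it meets each symmetry plane orthogonally. In particular, it meets the $x_3$-axis orthogonally, in a finite number $q\geq0$ of points. The reflections preserve each end.

Let $Q$ be the closure in $\ov M$ of $M\cap(\cC\times\R)$. It is a fundamental domain for the dihedral group of order $2n$ generated by the reflections, and it is homeomorphic to the quotient of $\ov M$ by this group. Hence $Q$ is a compact, connected surface with boundary. It has $k+q$ {\it corners} of angle $\pi/n$, namely the ends and the points on the axis.

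The components of the complement of the corners in $\partial Q$ are the {\it edges}; some of them may be closed curves. An edge has {\it type $j$} if it lies in the plane $\{\ell_j(p)=0\}$. At each corner, an edge of type~$1$ meets an edge of type~$2$. An edge point has an orbit of $n$ points and a corner is a fixed point, so counting cells gives
\begin{equation}\label{euler}
2-2g=2n\,\chi(Q)-(n-1)(k+q).
\end{equation}

Let $T$ be the unit tangent vector to $\partial Q$ that leaves $Q$ on its left. Along an edge of type $j$, the inward conormal is the horizontal vector $it_j$. Moreover $dp(T)=N_3t_j$, because $N_3$ is the Jacobian of $p$. Splitting $dp$ into its complex linear and antilinear parts, we obtain
\begin{equation}\label{edge}
\alpha(T)=\frac{1+N_3}{2}\,t_j,\qquad \beta(T)=\frac{1-N_3}{2}\,t_j
\qquad\mbox{on edges of type $j$.}
\end{equation}

\subsection{Comparing the two flat structures.}

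On a simply connected part of $Q$, we denote by $\xi$ a primitive of $\alpha$, and by $\eta=\xi-p$ the corresponding primitive of $\beta$. Since $p$ takes values in $\cC$,
\begin{equation}\label{order}
\ell_j(\eta)\leq\ell_j(\xi)\quad\mbox{for $j=1,2$.}
\end{equation}
By~(\ref{edge}), along an edge of type $j$ both sides of the $j$-th inequality are equal to the same constant.

At an upward end, $\eta$ is continuous and $L(\xi)\to+\infty$. At a downward end, $\xi$ is continuous and $L(\eta)\to-\infty$. An {\it $\alpha$-segment} with direction $w\in\C$ is a path along which $\xi$ moves with constant velocity $w$. We define {\it $\beta$-segments} in the same way, using $\eta$.

\begin{definition}
{\rm A directed path in $Q$ is {\it descending} if $\ell_1(\xi)$ and $\ell_2(\xi)$ are non-increasing along it and $L(\xi)$ is strictly decreasing. We direct the edges of type~$1$ by $T$ and the edges of type~$2$ by $-T$. By~(\ref{edge}), every edge is then descending. At a corner, either both edges leave or both edges arrive. We call the corner a {\it peak} in the first case and a {\it pit} in the second.}
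\end{definition}

\begin{lemma}\label{peaks}
There are exactly $(k+q)/2$ peaks. Every upward end is a peak, and every downward end is a pit.
\end{lemma}

\begin{proof}
Peaks and pits alternate along each component of $\partial Q$, which gives the first statement. Near an upward end, $dp(T)$ is a positive multiple of $t_j$. Thus $T$ points away from the end on the edge of type~$1$, and towards it on the edge of type~$2$. This means that the end is a peak. Near a downward end both directions are reversed.
\end{proof}

The next lemma is the only place where we use that an end is planar.

\begin{lemma}\label{emit}
Let $w\in\C$ be parallel to neither $t_1$ nor $t_2$. From every downward planar end there issues an $\alpha$-segment with direction $w$ that enters the interior of $Q$. From every upward planar end there issues a $\beta$-segment with the same properties.
\end{lemma}

\begin{proof}
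Near a planar end, $x_3$ extends to a harmonic function on $\ov M$ that is invariant under a rotation of order $n$ fixing the end. Hence $dh$ vanishes there to order at least $n-1$. One of the forms $\alpha,\ov\beta$ has a double pole at the end, so by~(\ref{weier}) the other one vanishes to order at least $2n$. Its primitive opens the corner of $Q$ to an angle of at least $(2n+1)\pi/n>2\pi$. Therefore segments of every direction issue from the end within $Q$. By~(\ref{edge}), those with direction $w$ do not run along an edge.
\end{proof}

\section{The proof of Theorem~\ref{thm1}.}\label{sec3}

Let $k_-$ and $k_+$ be the numbers of downward and upward planar ends of $M$.

\subsection{Sketch of the argument.}

We cut $Q$ along one descending arc from each downward planar end. At least $\chi(Q)+k_-$ of the resulting pieces are disks. We then show that each of these disks contains a peak that is not a planar end. If this failed for some disk, we could draw from each of its peaks a $\beta$-segment along which $\ell_1(\eta)$ and $\ell_2(\eta)$ increase. Inequality~(\ref{order}) restricts where these segments can reach the boundary of the disk, and the Jordan curve theorem turns this restriction into a contradiction. The theorem then follows by counting peaks.

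\subsection{Cutting along descending arcs.}

\begin{lemma}\label{graph}
There exists a finite directed graph $\Gamma\subset Q$, which contains $\partial Q$ with the directions chosen above, such that:
\begin{enumerate}[(A1)]
\item Every edge of $\Gamma$ is descending.
\item The corners of $Q$ are vertices of $\Gamma$. At a peak, $\Gamma$ has only the two boundary edges. Every other vertex has at most one outgoing edge.
\item At least $\chi(Q)+k_-$ components of $Q\setminus\Gamma$ are open disks.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with $\partial Q$ and add one arc for each downward planar end in turn. Given such an end $E$, choose a direction $w$ in the interior of $-\cC$, and prolong the $\alpha$-segment from $E$ given by Lemma~\ref{emit}. The direction of a segment between two given points is determined by its homotopy class. So, by excluding countably many $w$, we may assume that the segment never meets a zero of $\alpha$ or a vertex of the graph drawn so far. It is descending and has no self-intersections. It stays outside a neighborhood of each upward end, because $L(\xi)\to+\infty$ at such an end.

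If the segment meets the graph already drawn, we stop it at the first such point. Otherwise it has infinite length and stays in a compact set free of poles of $\alpha$. It then accumulates at an interior point where $\alpha\neq0$, and near this point it contains pairs of parallel pieces that are arbitrarily close to each other. Take such a pair and bend the later piece slightly towards the earlier one, keeping its direction in the interior of $-\cC$. We stop at the first point that has already been drawn.

In both cases we have added a descending arc that starts at the pit $E$. Its last point is an interior point of an edge, or an earlier point of the arc itself. This last point becomes a vertex with two incoming edges and one outgoing edge. Hence (A1) and (A2) hold.

Each arc lowers the Euler characteristic of the graph by one, and $\chi(\partial Q)=0$. Thus the Euler characteristics of the components of $Q\setminus\Gamma$ add up to $\chi(Q)+k_-$. A component that is not a disk has non-positive Euler characteristic, which proves (A3).
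\end{proof}

\subsection{The peaks of a disk.}

By (A2), each peak is adjacent to exactly one component of $Q\setminus\Gamma$.

\begin{lemma}\label{key}
Every disk component of $Q\setminus\Gamma$ is adjacent to a peak that is not a planar end.
\end{lemma}

\begin{proof}
Let $\Delta$ be the closed disk obtained from such a component by cutting $Q$ open along $\Gamma$. The poles of $\alpha$ and $\beta$ in $\Delta$ lie on $\partial\Delta$, so we can fix single-valued primitives $\xi$ and $\eta=\xi-p$ on $\Delta$.

Consider the points of $\partial\Delta$ at which the direction of the edges reverses. They alternate between points that both edges leave and points at which both edges arrive. By (A2), the former are exactly the peaks $P_1,\ldots,P_m$ of $\Delta$. If $m=0$, then $\Delta$ contains no upward end and $\partial\Delta$ is a descending loop. This is impossible, since $\xi$ is single-valued. Hence $m\geq1$, and $\partial\Delta$ is the union of $2m$ descending arcs
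\[
A_r^1,\ A_r^2\qquad(1\leq r\leq m),
\]
where $A_r^j$ starts at $P_r$ along the edge of type $j$. The arcs $A_r^1$ follow the boundary orientation of $\Delta$, and the arcs $A_r^2$ oppose it.

Suppose, contrary to the lemma, that every $P_r$ is a planar end. By Lemma~\ref{peaks} these ends are upward, so $\eta(P_r)$ is finite.

\begin{assertion}\label{chain}
At every point of $A_r^j$ other than an end of $M$, we have $\ell_j(\eta)\leq\ell_j(\eta(P_r))$.
\end{assertion}

\noindent{\it Proof of the assertion.}
The first edge of $A_r^j$ has type $j$, so on it $\ell_j(\xi)=\ell_j(\eta)=\ell_j(\eta(P_r))$. The function $\ell_j(\xi)$ does not increase along the rest of $A_r^j$. Now apply~(\ref{order}).
\hfill$\Box$\medskip

Fix a direction $w$ in the interior of $\cC$. By Lemma~\ref{emit}, a $\beta$-segment $\sigma_r$ with direction $w$ enters $\Delta$ from each $P_r$. For generic $w$, the prolongations of these segments meet no zero of $\beta$ and no vertex of $\Gamma$. The function $L(\eta)$ is bounded from above on $\Delta$, tends to $-\infty$ at the poles of $\beta$, and grows at a constant rate along $\sigma_r$. Therefore $\sigma_r$ reaches $\partial\Delta$, and we stop it at the first point $y_r$ where it does. The segments $\sigma_r$ are embedded and pairwise disjoint, since they are distinct trajectories of one non-singular flow.

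The point $y_r$ is interior to a unique arc $A_{s(r)}^{j(r)}$. Both $\ell_1(\eta)$ and $\ell_2(\eta)$ strictly increase along $\sigma_r$. Thus Assertion~\ref{chain} gives
\begin{equation}\label{step}
\ell_{j(r)}(\eta(P_r))<\ell_{j(r)}(\eta(y_r))\leq\ell_{j(r)}(\eta(P_{s(r)})).
\end{equation}

The map $r\mapsto s(r)$ of a finite set to itself has a periodic orbit $\mathcal O$. For each $r\in\mathcal O$, follow $\sigma_r$ from $P_r$ to $y_r$, and then go back along $A_{s(r)}^{j(r)}$ from $y_r$ to $P_{s(r)}$. The indices $s(r)$, $r\in\mathcal O$, are distinct, so the boundary pieces used here are pairwise disjoint. Hence these paths form an oriented Jordan curve $\gamma\subset\Delta$.

The disk bounded by $\gamma$ lies in $\Delta$, and it lies on the same side of $\gamma$ at all points. Consequently, either all the boundary pieces of $\gamma$ follow the orientation of $\partial\Delta$, or all of them oppose it. A piece follows this orientation exactly when $j(r)=2$. It follows that $j(r)$ takes a single value $j$ on $\mathcal O$. By~(\ref{step}), the numbers $\ell_j(\eta(P_r))$ then strictly increase around the periodic orbit. This contradiction proves the lemma.
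\end{proof}

\subsection{The final count.}

By Lemma~\ref{peaks}, exactly $(k+q)/2-k_+$ peaks are not planar ends. Lemmas~\ref{graph} and~\ref{key} therefore give
\[
\frac{k+q}{2}-k_+\geq\chi(Q)+k_- .
\]
Eliminating $k+q$ by means of~(\ref{euler}), we get
\begin{equation}\label{sharp}
(n-1)(k_++k_-)\leq g-1+\chi(Q).
\end{equation}
Since $Q$ is connected and has non-empty boundary, $\chi(Q)\leq1$. This proves the bound on the number of planar ends, and hence~(\ref{main}).

Finally, suppose that $k_++k_-=k-2=g/(n-1)$. Then~(\ref{sharp}) forces $\chi(Q)=1$, so $Q$ is a disk, and~(\ref{euler}) gives $q=k-2$. The form $dh$ has two simple poles, so it has $2g=2(n-1)(k-2)$ zeros counted with multiplicity. By rotational symmetry, it vanishes to order at least $n-1$ at each of the $k-2$ planar ends and at each of the $k-2$ points on the axis. Hence it has no other zeros. The zeros of $dh$ on $M$ are the points with horizontal tangent plane, and the proof of Theorem~\ref{thm1} is complete.
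\hfill$\Box$

\begin{remark}
{\rm The same proof gives a sharp bound for periodic surfaces. Let $\Sigma$ be a connected, properly embedded, $n$-symmetric minimal surface that is invariant under a vertical translation. Suppose that the quotient is orientable, with genus $g$ and $k\geq1$ ends, all asymptotic to horizontal planes. The quotient has finite total curvature~\cite{mr}, and $p$, $\alpha$, $\beta$, $dh$ descend to it. So we can define $Q$ in its compactification, and~(\ref{sharp}) holds with $k_++k_-=k$. Now $Q$ is not a disk, for otherwise $x_3$ would be a bounded, non-constant harmonic function on $Q$ with zero normal derivative. Hence
\[
g\geq(n-1)k+1 .
\]
Equality holds for the surfaces of Callahan, Hoffman and Meeks~\cite{chm}, which have $k=2$ and $g=2n-1$.}
\end{remark}

\section{The proof of Theorem~\ref{thm2}.}\label{sec4}

Let $g=1$. Schoen's theorem gives $k\geq3$, and~(\ref{RH}) gives $k\leq3$ if $n\geq3$. For $n=2$, formula~(\ref{euler}) reads $k+q=4\chi(Q)$. Thus we only have to exclude the case in which $n=2$, $k=4$, $q=0$ and $Q$ is a disk. Assume that this case occurs. We will compute the Weierstrass data, find their signs from the embeddedness of the edges, and show that the period conditions contradict the ordering of the logarithmic growths.

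\subsection{The Weierstrass data.}

Each face of the wedge contains two disjoint edges, which join the four ends in pairs. Disjointness only allows the pairings $\{E_1E_2,E_3E_4\}$ and $\{E_1E_4,E_2E_3\}$. The two faces have different pairings, because $\partial Q$ is connected. Hence the ends appear along $\partial Q$ in their natural cyclic order.

After exchanging $x_1$ and $x_2$ if necessary, the edge $E_4E_1$ has type~$2$. Choose $N$ so that $E_4$ is downward. Then $E_2$ is also downward, and $E_1,E_3$ are upward.

We use Jacobi's elliptic functions~\cite[Chapter~XXII]{whw} with modulus $\mu\in(0,1)$, complementary modulus $\mu'$, and complete integrals $\sK,\sK',\sE,\sE'$. For a suitable $\mu$ we can identify $\ov M$ conformally with $\C/(2\sK\Z+2i\sK'\Z)$, and $Q$ with the rectangle whose corners are
\[
E_4=0,\qquad E_1=\sK,\qquad E_2=\sK+i\sK',\qquad E_3=i\sK' .
\]
The rotation of angle $\pi$ about the $x_3$-axis is then $z\mapsto-z$.

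Write $\ov\beta=f\,dz$ and $\alpha=\wt f\,dz$. Both $f$ and $\wt f$ are even elliptic functions. The function $f$ has double poles at $E_2,E_4$, and $\wt f$ has double poles at $E_1,E_3$. By~(\ref{edge}), both are non-negative on the lower side of the rectangle and non-positive on the upper side.

The function $X=\ds^2z$ is a coordinate on the quotient of $\ov M$ by $z\mapsto-z$. It takes the values $\infty,\mu'^2,0,-\mu^2$ at $E_4,E_1,E_2,E_3$ respectively. Hence
\[
f=c_1X+c_2+c_3X^{-1}
\]
with real coefficients, and the above signs give $c_1,c_3>0$.

The zeros of $f$ have even order, by~(\ref{weier}) and because $\wt f$ does not vanish at them. So a simple root of $c_1X^2+c_2X+c_3$ can only be one of the branch values $\mu'^2,-\mu^2$. The product of the two roots is positive, and therefore there is a double root. The same argument applies to $\wt f(z-\sK)$. We conclude that $f=s^2$ and $\wt f=\wt s^{\,2}$, where
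\[
s=a\ds z+b\mu\mu'\sd z,\qquad
\wt s=c\ds(z+\sK)+d\mu\mu'\sd(z+\sK)=c\mu'\nc z+d\mu\cn z,
\]
and $a,b,c,d$ are non-zero real numbers. After changing the sign of $\wt s$ if necessary, $dh=-2s\wt s\,dz$. Computing residues, we find
\begin{equation}\label{growth}
\begin{array}{ll}
\lambda_4=2(ac\mu'+ad\mu),\qquad&\lambda_3=2(bd\mu'-ad\mu),\\[2pt]
\lambda_2=2(bc\mu-bd\mu'),&\lambda_1=-2(ac\mu'+bc\mu).
\end{array}
\end{equation}

\subsection{The signs of the coefficients.}

\begin{lemma}\label{signs}
The numbers $a,b,c,d$ all have the same sign.
\end{lemma}

\begin{proof}
Regard each face of the wedge as a half-plane in $\C$, with coordinate $x_1+ix_3$ or $x_2+ix_3$. An edge is a properly embedded arc in this half-plane, whose two tails tend to infinity with horizontal limiting tangent. By the theorem on turning tangents, its velocity turns by $+\pi$ if it runs from a higher end to a lower one, and by $-\pi$ otherwise. A continuous square root of the velocity turns by $+\pi/2$ or $-\pi/2$, accordingly.

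On the lower side of the rectangle, parameterized by ${\rm Re}\,z$, the velocity is $(\wt s-is)^2$. On the two vertical sides, parameterized by ${\rm Im}\,z$, it is $(s+\wt s)^2$. The poles of $s$ and $\wt s$ give the limiting directions of these square roots:
\[
\begin{array}{l|c|c|c}
\mbox{edge}&\mbox{initial direction}&\mbox{final direction}&\mbox{rotation}\\ \hline
E_4\to E_1&-ia&c&+\pi/2\\
E_4\to E_3&-ia&d&+\pi/2\\
E_1\to E_2&ic&b&-\pi/2
\end{array}
\]
The three rows give $ac>0$, $ad>0$ and $bc>0$.
\end{proof}

Replacing $(s,\wt s)$ by $(-s,-\wt s)$ if necessary, we assume that $a,b,c,d>0$.

\subsection{The final contradiction.}

Define
\[
u=b^2-a^2,\quad v=2ab\mu\mu'>0,\qquad
\wt u=d^2-c^2,\quad \wt v=2cd\mu\mu'>0 .
\]
By~(\ref{growth}), the inequalities $\lambda_3\leq\lambda_4$ and $\lambda_1\leq\lambda_2$ say that
\[
\frac ba-\frac cd\leq\frac{2\mu}{\mu'},\qquad
\frac dc-\frac ab\leq\frac{2\mu}{\mu'} .
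\]
Adding them, we obtain
\begin{equation}\label{upper}
\frac uv+\frac{\wt u}{\wt v}\leq\frac{2}{\mu'^2}.
\end{equation}

We next compute periods. Put $A=\sE-\mu'^2\sK>0$ and $A'=\sE'-\mu^2\sK'>0$. We have the standard identities
\[
\int_0^{\sK}\mu^2\mu'^2\sd^2z\,dz=A,\qquad
\int_0^{i\sK'}\mu^2\mu'^2\sd^2z\,dz=-iA',
\]
\[
\ds^2z=-\mu^2\mu'^2\sd^2(z+\sK+i\sK').
\]
It follows that the periods of $s^2dz$ along the generators $2\sK$ and $2i\sK'$ are
\[
2(uA+v\sK)\qquad\mbox{and}\qquad 2i(v\sK'-uA').
\]
The periods of $\wt s^{\,2}dz$ are given by the same expressions in $\wt u,\wt v$. Since $dp=\wt s^{\,2}dz-\ov{s^2dz}$ is exact,
\[
u-\wt u=\frac{\sK}{A}(\wt v-v),\qquad u+\wt u=\frac{\sK'}{A'}(v+\wt v).
\]
Therefore,
\[
\frac uv+\frac{\wt u}{\wt v}
=\frac{(u+\wt u)(v+\wt v)+(u-\wt u)(\wt v-v)}{2v\wt v}
=\frac{\sK'}{A'}\,\frac{(v+\wt v)^2}{2v\wt v}+\frac{\sK}{A}\,\frac{(v-\wt v)^2}{2v\wt v}
\geq\frac{2\sK'}{A'} .
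\]
As $\sE'<\sK'$, we have $A'<\mu'^2\sK'$. So the last quantity is greater than $2/\mu'^2$, which contradicts~(\ref{upper}). Hence $M$ has three ends, and Costa's classification~\cite{cos} completes the proof of Theorem~\ref{thm2}.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{chm} M. Callahan, D. Hoffman and W. H. Meeks III, {\it Embedded minimal surfaces with an infinite number of ends}, Invent. Math. 96 (1989), 459--505.

\bibitem{col} P. Collin, {\it Topologie et courbure des surfaces minimales proprement plong\'ees de $\R^3$}, Ann. of Math. 145 (1997), 1--31.

\bibitem{cos} C. Costa, {\it Classification of complete minimal surfaces in $\R^3$ with total curvature $12\pi$}, Invent. Math. 105 (1991), 273--303.

\bibitem{em} N. Ejiri and M. Micallef, {\it Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. 1 (2008), 223--239.

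\bibitem{hk} D. Hoffman and H. Karcher, {\it Complete embedded minimal surfaces of finite total curvature}, in Geometry V, Encyclopaedia Math. Sci. 90, Springer, 1997.

\bibitem{hm} D. Hoffman and W. H. Meeks III, {\it Embedded minimal surfaces of finite topology}, Ann. of Math. 131 (1990), 1--34.

\bibitem{jm} L. Jorge and W. H. Meeks III, {\it The topology of complete minimal surfaces of finite total Gaussian curvature}, Topology 22 (1983), 203--221.

\bibitem{ks} R. Kusner and N. Schmitt, {\it The spinor representation of minimal surfaces}, preprint, 1995.

\bibitem{lr} F. J. L\'opez and A. Ros, {\it On embedded complete minimal surfaces of genus zero}, J. Differential Geom. 33 (1991), 293--300.

\bibitem{mpr} W. H. Meeks III, J. P\'erez and A. Ros, {\it Bounds on the topology and index of minimal surfaces}, Acta Math. 223 (2019), 113--149.

\bibitem{mr} W. H. Meeks III and H. Rosenberg, {\it The geometry of periodic minimal surfaces}, Comment. Math. Helv. 68 (1993), 538--578.

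\bibitem{per} J. P\'erez, {\it Minimal surfaces of finite genus: classification, dynamics and laminations}, arXiv:2510.12319.

\bibitem{ros} A. Ros, {\it Embedded minimal surfaces: forces, topology and symmetries}, Calc. Var. Partial Differential Equations 4 (1996), 469--496.

\bibitem{sch} R. Schoen, {\it Uniqueness, symmetry, and embeddedness of minimal surfaces}, J. Differential Geom. 18 (1983), 791--809.

\bibitem{ww} M. Weber and M. Wolf, {\it Teichm\"uller theory and handle addition for minimal surfaces}, Ann. of Math. 156 (2002), 713--795.

\bibitem{whw} E. T. Whittaker and G. N. Watson, {\it A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{woh} M. Wohlgemuth, {\it Minimal surfaces of higher genus with finite total curvature}, Arch. Rational Mech. Anal. 137 (1997), 1--25.

\end{thebibliography}
\end{document}
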